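\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\title[On symmetric $CR$ structures on complete flags]
{On symmetric $CR$ structures on complete flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}

\begin{abstract}
We give a short classification of the $CR$-symmetric structures of
finite type on the complete flags of the classical groups. Symmetry and
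the $J$-properties are decided by one integer, which we read off from a
graph. This simplifies and corrects a theorem of Altomani, Medori and
Nacinovich.
\end{abstract}

\maketitle

\section*{Introduction}
This paper is concerned with the invariant $CR$ structures on the
quotient of a compact semisimple Lie group by a maximal torus. We
describe them by the $CR$ algebras of \cite{MN05}. Symmetric $CR$
manifolds were defined by Kaup and Zaitsev \cite{KZ00}. In the classes
studied by Lotta and Nacinovich \cite{LN05,LN08}, the partial complex
structure comes from a derivation; this is called the $J$-property.
Complete flags were first examined from the point of view of
$CR$-symmetry by Garc\'{\i}a and S\'anchez \cite{GS04}.

Altomani, Medori and Nacinovich \cite{AMN} treat several independent
topics. We take as their main result the classification of the symmetric
structures on the classical flags \cite[Theorem~6.11]{AMN}, together
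with the general criterion that precedes it \cite[Theorem~6.9]{AMN}. (All
numbers refer to the arXiv version.) We prove the criterion as it is
stated there. \emph{The classification is false as stated, and we prove
a corrected form of it}, for the same groups and under the same
hypotheses. It asserts that on a classical flag $CR$-symmetry implies
the $J$-property. This fails in types $\mathrm{B}_n$, $n\geq3$, and
$\mathrm{D}_n$, $n\geq4$, and the list of maximal structures has to be
changed. Counterexamples with four and five roots are given in
Example~\ref{ex:seeds}.

The definitions are collected in \S\ref{sec:def}.

In \S\ref{sec:per} we attach to a $CR$ structure an integer, its
\emph{period}. Symmetry and the $J$-properties are divisibility
conditions on it. The passage from these properties to congruences on
roots is taken from \cite[\S6.3]{AMN}. The period replaces the
analysis of chains of roots in \cite[Lemma~6.8]{AMN}.

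In \S\ref{sec:cl} we classify all symmetric structures on the classical
flags, and then the maximal ones. No preliminary list of maximal Abelian
sets of roots is needed. For the orthogonal groups, the problem reduces
to asking whether a graph is bipartite. Our first step,
Lemma~\ref{lem:two}, also occurs in the proof of
\cite[Proposition~6.10]{AMN}. In type $\mathrm{D}$, the resulting normal
form is the representation of Hoffman's generalized line graphs by
roots, due to Cameron, Goethals, Seidel and Shult \cite{CGSS}; see
\cite{CLSS} for a related construction in type $\mathrm{B}$.

In \S\ref{sec:ex} we obtain symmetric structures without the
weak-$J$-property in every exceptional type. One extension lemma takes
the place of the tables of gradations used for this purpose in
\cite{AMN}. It is applied to three configurations of affine type, which
are also known from the study of nonspherical nilpotent orbits (cf.\
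\cite{GMP}). We do not enumerate the maximal structures on exceptional
flags.

The proofs use only basic facts on root systems and semisimple Lie
algebras \cite{Bou68,Hum72}.

\section{$CR$ algebras, $J$-property, $CR$-symmetry}\label{sec:def}
\subsection{Homogeneous $CR$ structures}
Let $\mathbf{U}_0$ be a compact connected semisimple Lie group and
$\mathbf{T}_0$ a maximal torus. Write $\fu_0,\mathfrak{t}_0$ for their
Lie algebras, $\fg,\fh$ for the complexifications, $\cR$ for the root
system and $\mathbf{W}$ for the Weyl group. An invariant $CR$ structure
on $M=\mathbf{U}_0/\mathbf{T}_0$ is given by a complex subalgebra $\fq$
of $\fg$ with $\fq\cap\bar\fq=\fh$, the bar denoting conjugation with
respect to $\fu_0$. The pair $(\fu_0,\fq)$ is its \emph{$CR$ algebra}.
Thus
\begin{equation}
\fq=\fh\oplus{\sum}_{\alpha\in\cQ}\fg^{\alpha},
\end{equation}
where $\cQ$ is a closed subset of $\cR$ disjoint from $-\cQ$.

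As in \cite[\S6]{AMN}, all structures are assumed to be of \emph{finite
type}: $\fq+\bar\fq$ generates $\fg$. This amounts to
\begin{equation}\label{eq:gen}
\Z[\cQ]=\Z[\cR].
\end{equation}
Necessity is clear. Conversely, if a root $\beta$ is a sum of elements
of $\pm\cQ$, some summand $\gamma$ has $(\beta|\gamma)>0$. Then
$\beta-\gamma$ is zero or a root, and by induction $\fg^\beta$ lies in
the subalgebra generated by $\fq+\bar\fq$.

\subsection{Symmetry and the $J$-properties}
We extend endomorphisms of $\fu_0$ to $\fg$ by complex linearity. In the
present setting, the definitions of \cite[\S1]{AMN} read as follows.

\begin{dfn}\label{def:prop}
The $CR$ algebra $(\fu_0,\fq)$, or the set $\cQ$,
\begin{enumerate}
\item is \emph{$CR$-symmetric} if an involutive automorphism $\lambda$
of $\fu_0$ preserves $\fq$ and acts as $-1$ on $\fq/\fh$;
\item has the \emph{weak-$J$-property} if, for a derivation $J$ of
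$\fu_0$, the automorphism $\Upsilon=\exp(\pi J/2)$ preserves $\fq$ and
acts as $-i$ on $\fq/\fh$;
\item has the \emph{$J$-property} if a derivation $J$ of $\fu_0$
preserves $\fq$ and acts as $-i$ on $\fq/\fh$.
\end{enumerate}
\end{dfn}
The further requirements for symmetry made in \cite{AMN} hold
automatically, since $\fu_0$ is compact and $\fq+\bar\fq$ generates
$\fg$.

A set $\cQ\subset\cR$ is \emph{Abelian} if
$\alpha+\beta\notin\cR\cup\{0\}$ for all $\alpha,\beta\in\cQ$. Let
$\fQ(\cR)$ be the family of Abelian sets satisfying \eqref{eq:gen}. Its
members with properties (1), (2), (3) form the families $\fQ_s(\cR)$,
$\fQ_\Upsilon(\cR)$, $\fQ_0(\cR)$, respectively. Maximality refers to
inclusion.

\section{The period of a $CR$ structure}\label{sec:per}
\begin{dfn}
The \emph{period} of $\cQ$ is the integer $d\geq0$ such that
\begin{equation}
d\,\Z=\Big\{{\sum}_{\alpha\in\cQ}k_\alpha\;\Big|\;
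k_\alpha\in\Z,\ {\sum}_{\alpha\in\cQ}k_\alpha\alpha=0\Big\}.
\end{equation}
\end{dfn}
By \eqref{eq:gen}, the formula
$\deg(\sum k_\alpha\alpha)=\sum k_\alpha$ defines a homomorphism
\[
\deg:\Z[\cR]\longrightarrow\Z/d\Z.
\]
If a linear form takes odd integer values on $\cQ$, then $d$ is even. If
it is identically $1$ on $\cQ$, then $d=0$.

\begin{thm}\label{thm:per}
Let $(\fu_0,\fq)$ be of finite type, with period $d$. Then:
\begin{enumerate}
\item it is $CR$-symmetric if and only if $d\in2\Z$;
\item it has the weak-$J$-property if and only if $d\in4\Z$;
\item it has the $J$-property if and only if $d=0$.
\end{enumerate}
In each of these cases $\cQ$ is Abelian.
\end{thm}
\begin{proof}
Put $m=2,4,0$ in the three cases, and suppose $d\in m\Z$. Lift to $\Z$
the degrees of a set of simple roots. This gives $E\in\fh$, integral on
$\cR$, with $\alpha(E)\in1+m\Z$ for $\alpha\in\cQ$. As
$iE\in\mathfrak{t}_0$, the map $J=-\mathrm{ad}(iE)$ is a derivation of
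$\fu_0$. Then $\exp(\pi J)$, $\exp(\pi J/2)$ or $J$, respectively, is as
required.

Conversely, let $\lambda$, $\Upsilon$ or $J$ be as in
Definition~\ref{def:prop}. It preserves $\fh=\fq\cap\bar\fq$. In case
(3), $J=\mathrm{ad}(H)$ with $H$ normalizing $\fh$. So $H\in\fh$ and
$\alpha(H)=-i$ on $\cQ$, whence $d=0$. In cases (1) and (2), the
automorphism permutes the root spaces, and therefore acts on each
$\fg^\alpha$, $\alpha\in\cQ$, as $\zeta=-1$ or $\zeta=-i$. It thus fixes
the elements of $\cQ$, which span $\fh^*$, and is the identity on $\fh$.
Such an automorphism acts on the root spaces through a character of
$\Z[\cR]$, namely the one given by its eigenvalues on the simple root
spaces. This character equals $\zeta$ on $\cQ$, so $\zeta^d=1$.

Finally, if the sum of $\alpha,\beta\in\cQ$ is a root $\gamma$, then
$\gamma\in\cQ$, and $\alpha+\beta-\gamma=0$ gives $d=1$.
\end{proof}

To state the criterion in its original form, put
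$\cQ^*_{1,1}=\cR\cap(\cQ-\cQ)$. For $h\in\Z$, let $\cQ^*_h$ be the set
of roots that are integral combinations of $\cQ$ with coefficient sum
$h$. Let $\fg^{(h)}$ be the sum of their root spaces, together with
$\fh$ when $h=0$.

\begin{cor}[{\cite[Theorem~6.9]{AMN}}]
A set $\cQ\in\fQ(\cR)$
\begin{enumerate}
\item is $CR$-symmetric if and only if
$\cQ^*_{1,1}\cap\cQ^*_h=\emptyset$ for all $h\notin2\Z$;
\item has the weak-$J$-property if and only if
$\cQ^*_{1,1}\cap\cQ^*_h=\emptyset$ for all $h\notin4\Z$;
\item has the $J$-property if and only if the $\fg^{(h)}$ form a
$\Z$-gradation of $\fg$.
\end{enumerate}
\end{cor}
\begin{proof}
The set $\cQ^*_h$ consists of the roots of degree $h$ modulo $d$. So the
$\fg^{(h)}$ form a $\Z$-gradation exactly when $d=0$. The elements of
$\cQ^*_{1,1}$ have degree $0$. If there are none, neither the sum nor
the difference of two distinct elements of $\cQ$ is a root; then $\cQ$
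is orthogonal and $d=0$. In either case, for $h\neq0$, the sets
$\cQ^*_{1,1}$ and $\cQ^*_h$ meet if and only if $h\in d\Z$. Now apply
Theorem~\ref{thm:per}.
\end{proof}

\begin{exam}\label{ex:seeds}
We use the coordinates of \cite{Bou68}, and write $a,b$ for the short
and the long simple root of $\mathrm{G}_2$. Consider the following sets
and relations:
\[
\begin{array}{cl}
(\mathrm{B}_3)&\cQ=\{e_1+e_2,\ e_1,\ e_2\pm e_3\},\\
&2e_1+(e_2+e_3)+(e_2-e_3)=2(e_1+e_2);\\[4pt]
(\mathrm{D}_4)&\cQ=\{e_1+e_2,\ e_1\pm e_3,\ e_2\pm e_4\},\\
&(e_1+e_3)+(e_1-e_3)+(e_2+e_4)+(e_2-e_4)=2(e_1+e_2);\\[4pt]
(\mathrm{G}_2)&\cQ=\{b,\ -a,\ 3a+2b\},\\
&3(-a)+(3a+2b)=2b.
\end{array}
\]
Each set is Abelian and generates the root lattice. (Reversing its first
root gives the nodes of the extended Dynkin diagram.) It has one element
more than the rank, so every integral relation is a multiple of the one
shown. Hence $d=4-2=2$. These structures are $CR$-symmetric and do not
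have the weak-$J$-property. The first two contradict
\cite[Theorem~6.11 and Corollary~6.12]{AMN}.
\end{exam}

\section{Complete flags of the classical groups}\label{sec:cl}
Let $\cR\subset\mathbb{R}^n$ be of type $\mathrm{A}_{n-1}$,
$\mathrm{B}_n$, $\mathrm{C}_n$ with $n\geq2$, or $\mathrm{D}_n$ with
$n\geq3$. The roots are the $e_i-e_j$ in type $\mathrm{A}$ and the
$\pm e_i\pm e_j$ in type $\mathrm{D}$, with $i\neq j$. To the latter one
adds the $\pm e_i$ in type $\mathrm{B}$, and the $\pm2e_i$ in type
$\mathrm{C}$. We write $x_1,\dots,x_n$ for the coordinates.

\subsection{Abelian sets and weighted graphs}
Call an index $j$ \emph{two-sided} for $\cQ$ if $x_j$ takes both
positive and negative values on $\cQ$, and \emph{one-sided} otherwise.

\begin{lem}\label{lem:two}
Let $\cQ$ be Abelian. In types $\mathrm{A}$ and $\mathrm{C}$ every index
is one-sided. In types $\mathrm{B}$ and $\mathrm{D}$, a two-sided index
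$j$ occurs in exactly two roots of $\cQ$. They are $u+e_j$ and $u-e_j$,
for some $u=\pm e_i$ with $i\neq j$.
\end{lem}
\begin{proof}
Take any two roots of $\cQ$ with $x_j>0$ and $x_j<0$, respectively.
Write them as $u+e_j$ and $v-e_j$, with
$u,v\in\{0,\pm e_1,\dots,\pm e_n\}$. Their sum $u+v$ lies in
$\cR\cup\{0\}$, unless the type is $\mathrm{B}$ or $\mathrm{D}$ and
$u=v\neq0$.
\end{proof}

In the rest of this subsection $\fg=\mathfrak{so}(N,\mathbb{C})$, with
$N=2n+1$ or $N=2n$.

\begin{dfn}
A \emph{weighted graph} is a simple graph $\Gamma$, on vertices
$1,\dots,p$, with integers $w_i\geq0$, at most one of them odd, such
that $\sum_i(2+w_i)=N$. Split $\{p+1,\dots,n\}$ into sets
$P_1,\dots,P_p$ with $\#P_i=\lfloor w_i/2\rfloor$, and put
\begin{equation}\label{eq:nf}
\cQ(\Gamma,w)=\{e_i+e_j\mid ij\text{ an edge}\}
\cup\{e_i\pm e_j\mid j\in P_i\}\cup\{e_i\mid w_i\text{ odd}\}.
\end{equation}
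A vertex $i$ is \emph{marked} if $w_i>0$. It is \emph{loose} if it is
unmarked and has exactly one neighbor.
\end{dfn}
Up to permutations of the coordinates, $\cQ(\Gamma,w)$ depends only on
the isomorphism class of $(\Gamma,w)$. The case $w=0$ occurs only in
type $\mathrm{D}$.

\begin{lem}\label{lem:nf}
Every $\cQ\in\fQ(\cR)$ is carried by a signed permutation to a set
$\cQ(\Gamma,w)$, with $\Gamma$ connected and $(\Gamma,w)$ unique up to
isomorphism. If $w\neq0$, the signed permutation can be chosen in
$\mathbf{W}$. Conversely, $\cQ(\Gamma,w)\in\fQ(\cR)$ whenever $\Gamma$
is connected and $w\neq0$.
\end{lem}
\begin{proof}
The index $i$ in Lemma~\ref{lem:two} is one-sided, because $x_i$ takes
the same nonzero value on two roots of $\cQ$. In type $\mathrm{B}$ there
is exactly one short root in $\cQ$: at least one by \eqref{eq:gen}, and
at most one because $\cQ$ is Abelian. Number the one-sided indices
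$1,\dots,p$, and change signs to make $x_1,\dots,x_p$ nonnegative on
$\cQ$. By Lemma~\ref{lem:two}, $\cQ$ now has the form \eqref{eq:nf}.

The pair $(\Gamma,w)$ is determined by $\cQ$. The vertices are the
one-sided indices, the edges are the roots involving two of them, and
$w_i$ counts the other roots involving $i$. In type $\mathrm{B}$ all
signed permutations lie in $\mathbf{W}$. In type $\mathrm{D}$ with
$w\neq0$, the sign change at a two-sided index preserves $\cQ$, so we
can make the number of sign changes even.

If $\Gamma$ were disconnected, some component would have only even
weights. Let $I$ consist of its vertices and the elements of their sets
$P_i$. Then $\sum_{k\in I}x_k$ would be even on $\cQ$ but not on $\cR$,
contrary to \eqref{eq:gen}.

Conversely, a sum of two elements of \eqref{eq:nf} either equals some
$2e_i$ or has $\sum|x_k|\geq3$. So $\cQ=\cQ(\Gamma,w)$ is Abelian. If
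$\Gamma$ is connected, any two indices are linked by a chain of roots
$e_h+e_k\in\cQ$. By alternating sums, $\Z[\cQ]$ contains one of
$e_i\pm e_j$ for all $i\neq j$. It contains $2e_i$ for a marked $i$,
hence for all $i$, and hence it contains all $e_i\pm e_j$. In type
$\mathrm{B}$, the short root of $\cQ$ then yields all $e_i$.
\end{proof}

\begin{prop}\label{prop:graph}
Let $\Gamma$ be connected and $w\neq0$. The period of $\cQ(\Gamma,w)$ is
\[
d=\begin{cases}
0&\text{if $\Gamma$ is bipartite, with marked vertices on one side only},\\
2&\text{if $\Gamma$ is bipartite, with marked vertices on both sides},\\
1&\text{if $\Gamma$ is not bipartite}.
\end{cases}
\]
\end{prop}
\begin{proof}
For a marked vertex $i$ we have $\deg(2e_i)=2$. If marked vertices $i,k$
are joined by a walk of odd length, the alternating sum of its edges
gives $\deg(e_i+e_k)=1$. Then $2\equiv4$ modulo $d$, and $1\equiv2$ if
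$i=k$. So $d$ divides $2$ in the second case, and $d=1$ in the third.

Now let $\Gamma$ be bipartite, with sides $X,Y$ (possibly
$Y=\emptyset$). Name them so that $X$ contains a marked vertex and all
weights on $Y$ are even. The form
\[
\sum_{i\in X}x_i+\sum_{i\in Y}\sum_{j\in P_i}x_j
\]
equals $-1$ on the roots $e_i-e_j$ with $i\in Y$, $j\in P_i$, and $1$ on
all other roots of $\cQ(\Gamma,w)$. So $d$ is even, and $d=0$ if $Y$ has
no marked vertex.
\end{proof}

If $w=0$, then $\frac12\sum x_i$ equals $1$ on $\cQ(\Gamma,w)$, and
$d=0$. We have thus found the period of every element of $\fQ(\cR)$.

\subsection{Maximal symmetric structures}
\begin{thm}\label{thm:main}
Let $\cR$ be irreducible of classical type. Then
$\fQ_\Upsilon(\cR)=\fQ_0(\cR)$. In types $\mathrm{A}$ and $\mathrm{C}$
we have $\fQ(\cR)=\fQ_s(\cR)=\fQ_0(\cR)$. The equality
$\fQ_s(\cR)=\fQ_0(\cR)$ fails exactly in types $\mathrm{B}_n$, $n\geq3$,
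and $\mathrm{D}_n$, $n\geq4$.

The following is a complete list, without repetitions, of the maximal
elements of $\fQ_s(\cR)$ modulo $\mathbf{W}$.
\begin{enumerate}
\item[$(\mathrm{A}_{n-1})$] The sets $\{e_i-e_j\mid i\leq p<j\}$, for
$1\leq p<n$.
\item[$(\mathrm{B}_n)$] The sets $\cQ(\Gamma,w)$, one for each
isomorphism class of weighted graphs such that $w\neq0$, $\Gamma$ is a
single vertex or a complete bipartite graph $K_{r,s}$ with $r,s\geq1$,
and no vertex is loose.
\item[$(\mathrm{C}_n)$] The set $\{e_i+e_j\mid i\leq j\}$.
\item[$(\mathrm{D}_n)$] The sets $\cQ(\Gamma,w)$ described as in
$(\mathrm{B}_n)$, now with $N=2n$; the set $\cQ_n=\{e_i+e_j\mid i<j\}$;
and its image $\cQ_{-n}$ under $e_n\mapsto-e_n$.
\end{enumerate}
All of them have the $J$-property, except the $\cQ(\Gamma,w)$ with
marked vertices on both sides, which do not have the weak-$J$-property.
\end{thm}
\begin{proof}
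$(\mathrm{A}),(\mathrm{C})$\quad By Lemma~\ref{lem:two}, every
$\cQ\in\fQ(\cR)$ lies in a $\mathbf{W}$-translate of a listed set. These
translates belong to $\fQ(\cR)$, and none properly contains another. In
type $\mathrm{A}$ they are classified by the number $p$ of coordinates
that take positive values. The form $x_1+\dots+x_p$, respectively
$\frac12\sum x_i$, shows that $d=0$.

$(\mathrm{B}),(\mathrm{D})$\quad The only periods are $0,1,2$. Period
$2$ requires two marked vertices, so that $N\geq3+4$. For $N\geq7$ it is
attained by one edge with weights $2$ and $N-6$. By
Theorem~\ref{thm:per} and Proposition~\ref{prop:graph}, this proves all
statements on the $J$-properties.

The set $\cQ_n$ comes from the complete graph $K_n$ with $w=0$, which
has no loose vertex as $n\geq3$. It is Abelian and its differences
include all $e_i-e_j$, so it lies in $\fQ_0(\cR)$. Its images under
signed permutations form two $\mathbf{W}$-orbits, those of
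$\cQ_{\pm n}$. They are distinguished by the parity of the number of
coordinates that take negative values.

Let $\cQ=\cQ(\Gamma,w)$ be maximal in $\fQ_s(\cR)$. If $w=0$, then
$\cQ\subset\cQ_n$, so $\cQ=\cQ_n$. If $w\neq0$, then $\Gamma$ is
connected and bipartite. It remains so if we add a missing edge between
the two sides. It also remains so if we remove a loose vertex $j$ and
put $j$ into the set $P_i$ of its neighbor; this adds the root
$e_i-e_j$. Either operation would enlarge $\cQ$ within $\fQ_s(\cR)$.
Hence $\cQ$ is in the list.

Conversely, let $\cQ=\cQ(\Gamma,w)$ be listed, and let
$\cQ\subset\cQ'\in\fQ_s(\cR)$. If a vertex $j$ were two-sided for
$\cQ'$, then by Lemma~\ref{lem:two} it would occur in just one root of
$\cQ$, a long one, and so it would be loose. Thus $x_1,\dots,x_p$ are
nonnegative on $\cQ'$. By the same lemma, no root of
$\cQ'\setminus\cQ$ involves an index $j>p$. Nor can $\cQ'$ contain a
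second short root. So $\cQ'=\cQ(\Gamma',w)$, where $\Gamma'$ is obtained
by adding edges to $\Gamma$. If $w=0$, no edge is missing. If $w\neq0$,
then $\Gamma'$ is bipartite by Proposition~\ref{prop:graph}, and again
$\Gamma'=\Gamma$. So $\cQ$ is maximal. There are no repetitions, by
Lemma~\ref{lem:nf}.
\end{proof}

\begin{exam}
In $\mathrm{B}_3$ there are two classes: a vertex of weight $5$, and an
edge with weights $1,2$. In $\mathrm{D}_4$ there are four: $\cQ_{\pm4}$,
a vertex of weight $6$, and an edge with weights $2,2$. The two edges
give the first two sets of Example~\ref{ex:seeds}.
\end{exam}

\begin{rmk}
The proof of \cite[Theorem~6.11]{AMN} takes $E\in\fh$ odd on $\cQ$, and
infers from $e_i\pm e_j\in\cQ$ that $e_i(E)$ is odd and $e_j(E)$ even.
The opposite parities are also possible, and both patterns can occur in
one set. In type $\mathrm{D}$, the list given there omits the sets of
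period $2$. It also omits some of period $0$, such as $K_{2,2}$ with one
marked vertex in $\mathrm{D}_5$. The assertion that in type $\mathrm{A}$
all elements of $\fQ(\cR)$ are maximal must be dropped as well: take
$\{e_1-e_3,e_1-e_4,e_2-e_3\}$ in $\mathrm{A}_3$.
\end{rmk}

\section{Complete flags of the exceptional groups}\label{sec:ex}
\begin{lem}\label{lem:ext}
Let $\cR'\subset\cR$ be the root system of a subdiagram of the Dynkin
diagram. Every $\cQ'\in\fQ(\cR')$ is contained in some $\cQ\in\fQ(\cR)$
with the same period.
\end{lem}
\begin{proof}
By induction, assume that just one simple root $\alpha_0$ is omitted.
Since $\cR'=\cR\cap\Z[\cR']$, the set $\cQ'$ is Abelian in $\cR$. Let
$\rho$ be the sum of its elements. Scalar products in an Abelian set are
nonnegative, so $(\alpha|\rho)>0$ for $\alpha\in\cQ'$. Among the roots
in which $\alpha_0$ has coefficient $1$, choose $\gamma$ with
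$(\gamma|\rho)$ largest. Then $\gamma+\alpha\notin\cR\cup\{0\}$ for
$\alpha\in\cQ'$. So $\cQ=\cQ'\cup\{\gamma\}$ is Abelian. It generates
$\Z[\cR]$, and $\gamma$ enters no relation.
\end{proof}

\begin{thm}
Let $\cR$ be irreducible. If it is isomorphic to a system of type
$\mathrm{A}$ or $\mathrm{C}$, then $\fQ_s(\cR)=\fQ_0(\cR)$. Otherwise
$\fQ_s(\cR)\neq\fQ_\Upsilon(\cR)$.
\end{thm}
\begin{proof}
The first statement is part of Theorem~\ref{thm:main}. Every other
connected Dynkin diagram contains $\mathrm{B}_3$, $\mathrm{D}_4$ or
$\mathrm{G}_2$. Example~\ref{ex:seeds} and Lemma~\ref{lem:ext} give a
set of period $2$.
\end{proof}

In particular, the equality $\fQ_s(\cR)=\fQ_0(\cR)$ stated for
$\mathrm{F}_4$ in \cite[Proposition~6.15]{AMN} does not hold. We end by
checking \cite[Example~6.16]{AMN}, which separates the two
$J$-properties and is given there without proof.

\begin{exam}
In $\mathrm{E}_8$, let $\cQ$ consist of
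$\beta_0=\frac12(e_1+\dots+e_8)$ and of the roots $\beta_0-e_i-e_j$ with
$i<j\leq3$ or $4\leq i<j$. Their scalar products are nonnegative and all
roots have the same length, so $\cQ$ is Abelian. Their differences
generate the root lattice $\Lambda$ of $\mathrm{D}_3\times\mathrm{D}_5$,
which has index $4$ in $\Z[\cR]$. Since $2\beta_0\notin\Lambda$, the
class of $\beta_0$ has order $4$, and \eqref{eq:gen} holds. The
combinations of $\cQ$ with coefficient sum $h$ form the coset
$h\beta_0+\Lambda$. Hence $d=4$, and $\cQ$ has the weak-$J$-property but
not the $J$-property.
\end{exam}

\end{document}
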